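\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sH}{\mathsf{H}}

\title{Trajectory arclength reveals every unstable direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-averaged phase space arclength $\Omega$ as a chaos indicator for Hamiltonians $H=\frac12|p|^2+V(q)$, where $V$ is any polynomial in any number of variables. Its existing theory assumes an ergodic chaotic region, integrable correlations and a nonzero asymptotic variance. We prove instead that, on compact energy surfaces and for all but finitely many energies, the speed detects every stable and unstable direction of almost every orbit. No mixing, hyperbolicity or genericity is assumed. Two consequences follow. First, the entropy rate of the recorded $\Omega$ series equals the sum of the positive Lyapunov exponents, so it vanishes exactly when the orbit is not chaotic. Second, the arclength modulated at almost any frequency has running maximum $\tau^{1/2+o(1)}$ along almost every individual chaotic orbit, whereas it is bounded on smooth invariant tori. Without modulation, $\Omega$ sampled with almost any step has root-mean-square fluctuations of order at least $\tau^{-1/2}$. The results apply to the H\'enon--Heiles system at every energy below escape and to Fermi--Pasta--Ulam chains of any length.
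\end{abstract}

\noindent\textbf{keywords:} Chaos indicators, Lagrangian descriptors, Hamiltonian dynamics, Observability, Entropy.

\section{Introduction}

Whether an orbit is regular or chaotic is usually decided by following deviation vectors, as in the computation of Lyapunov exponents or SALI \cite{Skokos}. Other diagnostics use only a scalar signal recorded along the orbit. Examples are frequency analysis \cite{Laskar}, weighted Birkhoff averages \cite{DM} and the 0--1 test \cite{GM09}. These raise a question that tangent methods avoid: why should the chosen signal see the instability at all?

Lagrangian descriptors \cite{Mancho} supply a natural signal. For a flow $\dot x=f(x)$, Jim\'enez-L\'opez and Garc\'ia-Garrido \cite{JG} proposed the time-averaged arclength
\begin{equation}
\Omega(\tau)=\frac1\tau\int_0^\tau |f(x(t))|\,dt .
\end{equation}
They proved that $\Omega(\tau)-\Omega_\infty=O(\tau^{-1})$ on Diophantine tori. For chaotic motion they obtained $\operatorname{Var}\Omega(\tau)\sim\sigma^2/\tau$ under three hypotheses: the region is ergodic and has positive measure, the autocorrelation of the speed is absolutely integrable, and $\sigma^2>0$. These hypotheses are not deduced from instability, and the conclusion concerns an ensemble. The same authors report that stickiness spoils the predicted rate in the H\'enon--Heiles system.

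Related rigorous results also place conditions on the dynamics or on the signal. Gottwald and Melbourne \cite{GM09} justified the 0--1 test, which uses modulated sums, for quasiperiodic motion and for signals with a positive power spectrum. They verified positivity under exponential decay of correlations, and for typical observables of certain Young towers and intermittent maps \cite{GM09,MG08,GM16}. Limit theorems at almost every frequency hold for processes that are orthogonal to their remote past \cite{PW}, or that satisfy a further projective condition \cite{CMP}. Embedding theorems \cite{Takens,SYC} show that a generic observable determines the dynamics, but they say nothing about a prescribed one such as the speed.

In this work we answer the question above for the Euclidean speed and every polynomial potential. For all but finitely many energies we prove the following.
\begin{enumerate}
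\item At almost every point, each nonzero stable or unstable vector changes the speed to first order at some time (Theorem~\ref{thm:obs}).
\item For almost every orbit and recording step, the entropy rate of the $\Omega$ series equals the sum of the positive Lyapunov exponents (Theorem~\ref{thm:entropy}).
\item One positive exponent forces square-root fluctuations. The exponent $1/2$ is exact for the modulated arclength, even along a single orbit (Theorem~\ref{thm:fluct}), and it is a lower bound for the fluctuations of the sampled arclength (Proposition~\ref{prop:class}).
\end{enumerate}
The third statement removes all three hypotheses of \cite{JG}, and it allows sticky orbits and additional zero exponents. In exchange, it requires a typical modulation frequency or a typical sampling step.

The main new ingredient is the first statement. We show that a stable direction invisible to a family of signals is also invisible to their Poisson brackets. We then show that the brackets of the speed separate kinetic from potential energy, up to a harmonic factor. The flows of these two energies are polynomial, so a theorem on algebraically generated groups \cite{AFKKZ} turns the remaining invisible directions into symmetries, which cannot contract. The use of iterated derivatives to test observability comes from control theory \cite{HK}, as does the symmetric product of gradients in Appendix~\ref{app:alg} \cite{LM}. Lie brackets were compared with Lyapunov exponents in \cite{Ham}. The passage from entropy to continuous spectrum goes back to Rokhlin and Sinai \cite{RS}, and our version uses the classical argument behind the F.~and M.~Riesz theorem.

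Section~\ref{sec:method} develops the theory. Section~\ref{sec:results} applies it to the H\'enon--Heiles and Fermi--Pasta--Ulam systems, and Section~\ref{sec:concl} discusses its limitations. Appendix~\ref{app:erg} states the facts that we use from smooth ergodic theory, and Appendix~\ref{app:alg} contains the algebraic part of the proof.

\section{Methodology}\label{sec:method}

\subsection{Lagrangian descriptors}

Let $V$ be a real polynomial on $\R^N$, let $H=\frac12|p|^2+V(q)$, and let $\Phi^t$ be the flow of $f=(p,-\nabla V)$. We write
\[
\varphi=|f|=\sqrt{|p|^2+|\nabla V|^2},\qquad \varphi_t=\varphi\circ\Phi^t .
\]
As in \cite{JG}, $\Sigma$ is a compact connected component of an energy level $H^{-1}(E)$ on which $\nabla H\ne0$. Its normalized microcanonical measure is $m$. We do not assume that $m$ is ergodic. The letter $\mu$ denotes an ergodic component of $m$, and ``almost every $\mu$'' refers to the ergodic decomposition. Let $E^s(x)$ and $E^u(x)$ be the stable and unstable Oseledets spaces, and let $\Lambda$ be the sum of the positive Lyapunov exponents. An orbit or component is \emph{chaotic} if $\Lambda>0$.

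For a real frequency $\kappa$, the \emph{modulated arclength}, its time average and its running maximum are
\begin{equation}
L_\kappa(\tau)=\int_0^\tau e^{i\kappa t}\varphi_t\,dt,\qquad
\Omega_\kappa(\tau)=\frac{L_\kappa(\tau)}{\tau},\qquad
M_\kappa(\tau)=\max_{0\le t\le\tau}|L_\kappa(t)| .
\end{equation}
Thus $\Omega_0=\Omega$. The descriptor $L_\kappa$ needs no new information about the orbit, since it is the integral of $e^{i\kappa t}$ against $d(t\Omega(t))$. For a step $\delta>0$, the \emph{sampled average} is the rectangle rule for $\Omega(n\delta)$:
\begin{equation}
\Omega^\delta(n)=\frac1n\sum_{k=0}^{n-1}\varphi_{k\delta} .
\end{equation}

\subsection{Time-averaged arclength}

\subsubsection{Time-averaged arclength for regular trajectories}

The regular case is a variant of the Fourier arguments in \cite{GM09,JG}.

\begin{theorem}\label{thm:reg}
Consider an invariant $d$-torus on which the motion is $\theta_0+\omega t$ and the speed is a function $g\in C^r(\mathbb T^d)$, with $r>d$ an integer.
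\begin{enumerate}
\item[(a)] For every frequency vector $\omega$ and almost every $\kappa$, $L_\kappa(\tau)$ is bounded uniformly in $\tau$ and $\theta_0$.
\item[(b)] If $|k\cdot\omega|\ge\gamma|k|^{-\nu}$ for all $k\neq0$, with $\gamma>0$, $\nu\ge0$ and $r>\nu+d$, then for almost every $\delta$ we have $\Omega^\delta(n)=\Omega_\infty+O(n^{-1})$ uniformly in $\theta_0$. Here $\Omega_\infty$ is the mean of $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Fourier coefficients satisfy $|\widehat g_k|\le C(1+|k|)^{-r}$, and
\[
|L_\kappa(\tau)|\le\sum_k\frac{2|\widehat g_k|}{|\kappa+k\cdot\omega|},\qquad
n\,|\Omega^\delta(n)-\Omega_\infty|\le\sum_{k\ne0}\frac{|\widehat g_k|}{|\sin(\delta\,k\cdot\omega/2)|}.
\]
Take $s<1$ with $sr>d$ in case (a), and with $s(r-\nu)>d$ in case (b). On compact intervals, with $\delta$ bounded away from zero,
\[
\int|\kappa+a|^{-s}d\kappa\le C,\qquad \int|\sin(\delta a/2)|^{-s}d\delta\le C\max(1,|a|^{-s}).
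\]
Hence the $s$-th powers of the terms of each series have a locally integrable sum. Since $s<1$, the series themselves converge almost everywhere.
\end{proof}

\subsubsection{Observability of stable and unstable directions}

We call $\Sigma$ \emph{observable} if, for $m$-almost every $x$ and every nonzero $v$ in $E^s(x)$ or in $E^u(x)$, the function $t\mapsto d\varphi_t(x)v$ is not identically zero.

\begin{theorem}\label{thm:obs}
For every polynomial $V$ there is a finite set of energies outside which every $\Sigma$ is observable.
\end{theorem}

We first fix some notation. Let $X_F$ be the Hamiltonian vector field of $F$. For a linear space $\cO$ of polynomials in $(q,p)$, put
\[
D_\cO(x)=\{v\in\R^{2N}: dF(x)v=0\text{ for all }F\in\cO\}.
\]
Let $U_\cO$ be the set where $\dim D_\cO$ is minimal. It is the complement of a proper algebraic set. We call $\cO$ \emph{invariant} if $\{F,H\}\in\cO$ for all $F\in\cO$. The function $F\circ\Phi^t$ is analytic in $t$, and its Taylor coefficients are iterated brackets of $F$ with $H$. For invariant $\cO$ it follows that
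\begin{equation}\label{eq:inv}
D\Phi^t\,D_\cO(x)=D_\cO(\Phi^tx)
\end{equation}
near $\Sigma$, where the flow is defined for all $t$.

\begin{lemma}\label{lem:bracket}
Let $\cO$ be invariant and contain $H$. Let $\cO'$ be spanned by $\cO$ and the brackets $\{F,G\}$ with $F,G\in\cO$. Then $\cO'$ is invariant, and for $m$-almost every $x\in\Sigma\cap U_\cO\cap U_{\cO'}$,
\[
E^s(x)\cap D_\cO(x)\subset D_{\cO'}(x).
\]
\end{lemma}

\begin{proof}
Invariance follows from the Jacobi identity. Near $x$ choose coordinates $(y,z)$ on a small box, where $y_1,\dots,y_k\in\cO$ have independent differentials and $k$ is maximal. Then $D_\cO$ consists of the $z$-directions. The slice $y=y(x)$ lies in $\Sigma$, because $H\in\cO$. By \eqref{eq:inv}, for $F\in\cO$ and every $t$, the function $F\circ\Phi^t$ depends only on $y$ in this box. Since the flow is symplectic, for $F,G\in\cO$ we have
\begin{equation}\label{eq:bracket}
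\{F,G\}\circ\Phi^t=\sum_{a,b}\frac{\partial(F\circ\Phi^t)}{\partial y_a}\,\frac{\partial(G\circ\Phi^t)}{\partial y_b}\,P_{ab},\qquad P_{ab}=\{y_a,y_b\}.
\end{equation}
On the slice, only the matrix $P$ varies on the right-hand side.

Let $v\in D_\cO(x)$. The derivative $dP(x)v$ lies in the linear span of the values of $P$ on the slice, so $dP(x)v=\sum_ic_iP(x_i)$ for finitely many points $x_i$ of the slice. Equation \eqref{eq:bracket} gives
\[
d(\{F,G\}\circ\Phi^t)(x)v=\sum_ic_i\,\{F,G\}(\Phi^tx_i).
\]
The right-hand side is bounded for $t\in\R$, because $\Sigma$ is compact. Therefore $dG'(\Phi^tx)D\Phi^tv$ is bounded for every $G'\in\cO'$.

For almost every $x$ there are times $t_n\to-\infty$ with $\Phi^{t_n}x\to x$. Near $x$, finitely many elements of $\cO'$ cut out $D_{\cO'}$. Hence the class of $D\Phi^{t_n}v$ in the quotient bundle $\R^{2N}/D_{\cO'}$ has bounded norm. Suppose that $v\in E^s(x)$ and that its class is nonzero. This class has a negative forward exponent. By the two-sided Oseledets theorem for the quotient cocycle, its norm tends to infinity as $t\to-\infty$. This is a contradiction.
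\end{proof}

Let $\cO_0$ be spanned by all polynomial first integrals, including $H$, together with $\varphi^2$ and its iterated brackets with $H$. Put $\cO_{n+1}=\cO_n'$ and $\cP=\bigcup_n\cO_n$. The space $\cP$ is closed under Poisson brackets. The next statement is purely algebraic and is proved in Appendix~\ref{app:alg}.

\begin{proposition}\label{prop:alg}
There is an orthogonal splitting $q=(q',q'')$, $p=(p',p'')$, in which either factor may be trivial, such that
\[
V(q)=V_1(q')+\tfrac12|q''-c|^2
\]
and the following holds. The Hamiltonian $\frac12|p'|^2+V_1(q')$ has rational first integrals $I_1,\dots,I_l$, possibly none, such that outside a proper algebraic set the $(q',p')$-component of every vector in $D_\cP(x)$ is a linear combination of the $X_{I_j}(x)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Choose $n_0$ such that $D_{\cO_{n_0}}$ and $D_\cP$ have the same minimal dimension. Then they coincide on $U_{\cO_{n_0}}$. Let $\mathcal Z$ be a proper algebraic set containing the complements of $U_{\cO_n}$ for $n\le n_0$, the exceptional set of Proposition~\ref{prop:alg}, and the poles of the $I_j$.

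The set $\mathcal Z$ is a finite union of connected analytic manifolds of dimension at most $2N-1$. If one of them meets an energy level in a set of positive $(2N-1)$-dimensional measure, then $H$ is constant on it. So $m(\mathcal Z)=0$ for all but finitely many energies. We fix any other energy.

Let $x$ be typical, and let $v\in E^s(x)$ satisfy $d\varphi_t(x)v=0$ for all $t$. For a polynomial first integral $I$ we have $dI(x)v=dI(\Phi^tx)D\Phi^tv\to0$ as $t\to+\infty$. Hence $v\in D_{\cO_0}(x)$. Applying Lemma~\ref{lem:bracket} $n_0$ times gives $v\in D_\cP(x)$.

The flow in $(q'',p'')$ is a rotation, so the corresponding component of $v$ vanishes. By Proposition~\ref{prop:alg}, $v=\sum_ja_jX_{I_j}(x)$. The fields $X_{I_j}$ are invariant under the flow. Along times $t_n\to+\infty$ with $\Phi^{t_n}x\to x$ we therefore get
\[
D\Phi^{t_n}v=\sum_ja_jX_{I_j}(\Phi^{t_n}x)\longrightarrow v .
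\]
Since $v\in E^s(x)$, this forces $v=0$. The proof for $E^u$ is the same with time reversed.
\end{proof}

\begin{remark}
Some structure is needed. If $H$ is the signed distance to a compact smooth hypersurface, then $|\nabla H|=1$ near it and $\Omega\equiv1$. Yet the orbits on this hypersurface are, up to a time change, those of any Hamiltonian that has it as a regular level, and they may be chaotic.
\end{remark}

\subsubsection{Time-averaged arclength in chaotic regions}

Suppose that $\Omega$ is recorded at the multiples of $\delta$. The record determines the arclength increments
\[
\ell_k=(k+1)\delta\,\Omega((k+1)\delta)-k\delta\,\Omega(k\delta).
\]
Let $S(j,n)$ be the Shannon entropy of the limiting frequencies of the words of length $n$ in the sequence $(\lfloor2^j\ell_k\rfloor)_{k\ge0}$. The \emph{entropy rate of the record} is
\[
\mathcal E(x,\delta)=\frac1\delta\lim_{j\to\infty}\lim_{n\to\infty}\frac{S(j,n)}{n}.
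\]

\begin{theorem}\label{thm:entropy}
If $\Sigma$ is observable, then $\mathcal E(x,\delta)=\Lambda(x)$ for almost every pair $(x,\delta)\in\Sigma\times(0,\infty)$.
\end{theorem}

\begin{proof}
Fix a typical $\mu$, and take $\delta$ such that $T=\Phi^\delta$ is ergodic. Define $\ell_k=\ell_0\circ T^k$ for all $k\in\mathbb Z$. Let $\alpha_j$ be the finite partition given by $\lfloor2^j\ell_k\rfloor$, $|k|\le j$. These partitions increase to the $T$-invariant partition $\mathcal S$ into the fibers of $x\mapsto(\ell_k)_{k\in\mathbb Z}$. By Birkhoff's theorem and Ruelle's inequality,
\[
\delta\,\mathcal E=\lim_jh_\mu(T,\alpha_j)\le\delta\Lambda\qquad\mu\text{-almost everywhere}.
\]
It remains to prove the reverse inequality when $\Lambda>0$.

Let $v_1,\dots,v_s$ be a basis of $E^s(x)$ and put $u_a(t)=\int_0^td\varphi_{t'}(x)v_a\,dt'$. By observability these analytic functions are linearly independent. After a change of basis, they vanish at $t=0$ to distinct orders $n_a\ge1$. The leading Taylor coefficient of $\det[u_a(b\delta)]_{a,b=1}^s$, as a function of $\delta$, is a nonzero multiple of the generalized Vandermonde determinant $\det[b^{n_a}]\ne0$. So this function has only countably many zeros. By Fubini's theorem, for almost every $\delta$ the map $(\ell_0,\dots,\ell_{s-1})$ is an immersion of the stable manifold of $x$ at $\mu$-almost every $x$.

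Let $\eta$ be the partition of Appendix~\ref{app:erg}, and put $\zeta=\eta\vee\mathcal S$. We have just shown that almost every $x$ is isolated in $\zeta(x)$ in the topology of the stable manifold. The conditional measures $\mu_x^\zeta$ are therefore purely atomic, and $w(x)=\mu_x^\zeta(\{x\})>0$. Since $T\zeta$ refines $\zeta$,
\[
w(T^{-1}x)=\frac{w(x)}{\mu^\zeta_x\big((T\zeta)(x)\big)}\ge w(x).
\]
Invariance of $\mu$ forces equality almost everywhere. Writing $\sH$ for conditional entropy, we obtain $\sH(T\eta\mid\eta\vee\mathcal S)=\sH(T\zeta\mid\zeta)=0$.

By (P4) and the chain rule,
\[
n\delta\Lambda=\sH(T^n\eta\mid\eta)\le\sH\Big(\bigvee_{k=0}^{n-1}T^k\alpha_j\Big)+n\,\sH(T\eta\mid\eta\vee\alpha_j).
\]
Divide by $n$, and let $n\to\infty$ and then $j\to\infty$. The last conditional entropy is finite and decreases to $\sH(T\eta\mid\eta\vee\mathcal S)=0$. Hence $\delta\Lambda\le\delta\,\mathcal E$.
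\end{proof}

We now turn to fluctuations. Write $\widehat g(z)=\int g(t)e^{izt}dt$. The following lemma is a form of Jensen's inequality.

\begin{lemma}\label{lem:jensen}
Fix $\lambda>0$, $C_0\ge1$, a bounded interval $J$, and $z_0$ with $-\lambda/2<\operatorname{Im}z_0<0$. There is $C_1$ such that $\int_J\log^-|\widehat g(\kappa)|\,d\kappa\le C_1$ for every $g\in L^2(\R)$ with
\[
|g(t)|\le C_0\min(1,e^{-\lambda t}),\qquad \sup_{a\in\R}\int_a^{a+1}|\widehat g|\le C_0,\qquad|\widehat g(z_0)|\ge C_0^{-1}.
\]
\end{lemma}

\begin{proof}
The function $\widehat g$ belongs to the Hardy space $H^2$ of the strip $-\lambda/2<\operatorname{Im}z<0$. Thus $\log|\widehat g(z_0)|$ is at most the integral of $\log|\widehat g|$ over the boundary, with respect to harmonic measure at $z_0$. On the lower boundary, $|\widehat g|\le4C_0/\lambda$. On the real axis, harmonic measure has a positive continuous density that decays exponentially. So the integral of $\log^+|\widehat g|$ is bounded in terms of the data, and hence so is that of $\log^-|\widehat g|$. The density is bounded below on $J$.
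\end{proof}

\begin{theorem}\label{thm:fluct}
Let $\Sigma$ be observable. For almost every chaotic component $\mu$ the following hold.
\begin{enumerate}
\item[(a)] For almost every $\kappa$ there is $\sigma^2(\kappa)\in(0,\infty)$ such that
\[
\lim_{\tau\to\infty}\tau\operatorname{Var}_\mu[\Omega_\kappa(\tau)]=\sigma^2(\kappa).
\]
\item[(b)] For $\mu$-almost every orbit and almost every $\kappa$,
\[
\lim_{\tau\to\infty}\frac{\log M_\kappa(\tau)}{\log\tau}=\frac12 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale time, keeping the function $\varphi$ fixed, so that $T=\Phi^1$ is ergodic. Let $\eta$ be as in Appendix~\ref{app:erg}, and let $\cG_k$ be the $\sigma$-algebra of $T^{-k}\eta$. It decreases as $k$ increases.

\emph{Step 1: a test function.} Some $\varphi_t$ is not $\cG_0$-measurable. Otherwise, by (P3), every $d\varphi_t$ with $t$ rational would vanish on $E^s$ almost everywhere, contrary to observability. By (P2), $\E[\varphi_t|\cG_k]\ne\E[\varphi_t|\cG_{k+1}]$ for some $k$. Shifting time, we find $t_0$ with
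\[
Y=\E[\varphi_{t_0}|\cG_0]-\E[\varphi_{t_0}|\cG_1]\ne0 .
\]
Put $\overline\varphi_t=\E[\varphi_t|\cG_1]$, computed with the conditional measures. Since $\varphi$ is Lipschitz, (P1) gives a set $\mathcal B\in\cG_1$, of measure as close to one as we wish, on which almost surely
\begin{equation}\label{eq:decay}
|\varphi_t-\overline\varphi_t|\le Ce^{-\lambda t}\qquad\text{for all }t\ge0 .
\end{equation}
Choose $\mathcal B$ so that $Z=1_{\mathcal B}Y\ne0$. Then $Z$ is bounded and $\cG_0$-measurable, and $\E[Z|\cG_1]=0$.

The correlation $c(t)=\E[Z\varphi_t]$ is continuous, and $c(t_0)=\E Z^2>0$. By \eqref{eq:decay}, $|c(t)|\le C\min(1,e^{-\lambda t})$. The functions $Z\circ T^k$ are orthogonal, so Bessel's inequality bounds $\sum_k|c(t+k)|^2$ uniformly in $t$. Hence $c\in L^2(\R)$. Fix $z_0$ in the strip of Lemma~\ref{lem:jensen} with $\widehat c(z_0)\ne0$.

\emph{Step 2: proof of (a).} By Lemma~\ref{lem:jensen}, $\widehat c\ne0$ almost everywhere on $\R$. Let $\varrho$ be the spectral measure of $\varphi$, which is finite and symmetric. The cross-spectral measure of $\varphi$ and $Z$ is $\widehat c(-\kappa)\,d\kappa/2\pi$, and it is absolutely continuous with respect to $\varrho$. Therefore the absolutely continuous part of $\varrho$ has a density $\varrho'$ that is positive almost everywhere. The Fej\'er--Lebesgue theorem gives, for almost every $\kappa$,
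\[
\tau\,\E|\Omega_\kappa(\tau)|^2=\int\frac{4\sin^2(\tau(\kappa-u)/2)}{\tau(\kappa-u)^2}\,d\varrho(u)\longrightarrow2\pi\varrho'(\kappa).
\]
Since $\E\,\Omega_\kappa(\tau)=O(\tau^{-1})$ for $\kappa\ne0$, this proves (a).

\emph{Step 3: the upper bound in (b).} Fix any orbit. The functions $\kappa\mapsto\int_k^{k+1}e^{i\kappa t}\varphi_t\,dt$ are orthogonal in $L^2(\R)$ and have bounded norms. The Rademacher--Menshov inequality gives
\[
\int\max_{k\le2^j}|L_\kappa(k)|^2\,d\kappa\le Cj^22^j .
\]
Summing with weights $j^{-4}2^{-j}$, we get $M_\kappa(\tau)=O(\tau^{1/2}\log^2\tau)$ for almost every $\kappa$.

\emph{Step 4: the lower bound in (b).} Fix $\varepsilon\in(0,1)$ and a bounded interval $J$. At stage $n$ put
\[
\Delta=\lceil e^{n^2}\rceil,\qquad K=\lceil\Delta^\varepsilon\rceil,\qquad\tau_n=K\Delta,
\]
and cut $[0,\tau_n)$ into $K$ blocks of length $\Delta$. Let $\chi_k(t)=1$ if $k$ and $k+t$ lie in the same block, and $\chi_k(t)=0$ otherwise. Define
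\[
g_n(t)=\frac1{\tau_n}\sum_{k=0}^{\tau_n-1}\chi_k(t)\,(Z\varphi_t)(T^kx),\qquad
u_n(t)=\frac{1_{\{t\ge0\}}}{\tau_n}\sum_{k=0}^{\tau_n-1}\chi_k(t)\,(Z\overline\varphi_t)(T^kx).
\]
Both vanish for $|t|\ge\Delta$. Moreover
\begin{equation}\label{eq:blocks}
\widehat g_n(\kappa)=\frac1{\tau_n}\sum_{b=1}^KA_b(\kappa)B_b(\kappa),
\end{equation}
where $A_b=\int e^{i\kappa t}\varphi_t(x)\,dt$ and $B_b=\sum_ke^{-i\kappa k}Z(T^kx)$ are taken over the $b$-th block. By Parseval's identity, $A_b$ and $B_b$ have $L^2$ norm at most $C\Delta^{1/2}$ on every unit interval. So $\int_a^{a+1}|\widehat g_n|\le C$ for all $a$.

The function $Z\overline\varphi_t$ is $\cG_0$-measurable and has zero conditional expectation on $\cG_1$. Hence the terms of $u_n(t)$ are orthogonal, and $\E\|u_n\|_{L^2(\R)}^2\le C\Delta/\tau_n=C/K$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:noise}
\|u_n\|_{L^2(\R)}\le K^{-1/4}\qquad\text{for all large }n .
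\end{equation}

Put $r_n=g_n-u_n$. By \eqref{eq:decay}, $|r_n(t)|\le C\min(1,e^{-\lambda t})$. For fixed $t$, the proportion of indices with $\chi_k(t)=0$ tends to zero. By the theorems of Birkhoff and Fubini, almost surely $g_n(t)\to c(t)$ for almost every $t$. Together with \eqref{eq:noise}, this shows that $r_n\to c$ in measure on bounded intervals. Dominated convergence gives $\widehat r_n(z_0)\to\widehat c(z_0)\neq0$. Thus Lemma~\ref{lem:jensen} applies to $r_n$ for all large $n$, with constants independent of $n$.

Fix such an orbit. The lemma, \eqref{eq:noise} and Markov's inequality give
\begin{align*}
\big|\{\kappa\in J:|\widehat r_n|\le2K^{-1/8}\}\big|&\le C/\log K\le C/(\varepsilon n^2),\\
\big|\{\kappa\in J:|\widehat u_n|\ge K^{-1/8}\}\big|&\le CK^{-1/4},\\
\big|\{\kappa\in J:\textstyle\sum_b|B_b|\ge K^{9/8}\Delta^{1/2}\}\big|&\le CK^{-1/8}.
\end{align*}
These bounds are summable in $n$, so almost every $\kappa\in J$ avoids all three sets for large $n$. Since $|A_b|\le2M_\kappa(\tau_n)$, Eq.~\eqref{eq:blocks} then yields
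\[
K^{-1/8}\le|\widehat g_n(\kappa)|\le2M_\kappa(\tau_n)\,K^{1/8}\Delta^{-1/2}.
\]
The function $M_\kappa$ is nondecreasing and $\log\tau_{n+1}/\log\tau_n\to1$. Consequently
\[
\liminf_{\tau\to\infty}\frac{\log M_\kappa(\tau)}{\log\tau}\ge\frac{1/2-\varepsilon/4}{1+\varepsilon}.
\]
Letting $\varepsilon\to0$ and $J\uparrow\R$ along sequences completes the proof.
\end{proof}

\subsubsection{Classification with the $\Omega$ indicator}

The block method of \cite{JG} cuts one orbit into consecutive blocks of length $\Delta$ and takes the sample standard deviation of the block averages. We take $\Delta=n\delta$ with $n\in\mathbb N$, and $\kappa=2\pi/\delta$. Let $\sigma_{\rm mod}(\Delta)$ and $\sigma_{\rm samp}(\Delta)$ be the upper limits of this statistic, as the number of blocks grows, when the block averages are computed with $\Omega_\kappa$ and with $\Omega^\delta$.

\begin{proposition}\label{prop:class}
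Let $\Sigma$ be observable. For almost every chaotic orbit and almost every $\delta$, as $\Delta\to\infty$,
\[
\Delta^{1/2}\sigma_{\rm mod}(\Delta)\to\sigma(\kappa)>0,\qquad
\liminf\Delta^{1/2}\sigma_{\rm samp}(\Delta)\ge\sigma(\kappa),\qquad
M_\kappa(\tau)=\tau^{1/2+o(1)} .
\]
On a torus as in Theorem~\ref{thm:reg}(a), for almost every $\delta$, $\sigma_{\rm mod}(\Delta)=O(\Delta^{-1})$ and $M_\kappa(\tau)=O(1)$. On a torus as in Theorem~\ref{thm:reg}(b), also $\sigma_{\rm samp}(\Delta)=O(\Delta^{-1})$.
\end{proposition}

\begin{proof}
The regular case follows from the uniformity in $\theta_0$ in Theorem~\ref{thm:reg}. Let $\mu$ be a typical chaotic component. For all but countably many $\delta$, every $\Phi^{n\delta}$ is ergodic. Since $e^{i\kappa\Delta}=1$, Birkhoff's theorem gives, almost surely,
\[
\sigma_{\rm mod}^2(\Delta)=\operatorname{Var}_\mu[\Omega_\kappa(\Delta)],\qquad
\sigma_{\rm samp}^2(\Delta)=\operatorname{Var}_\mu[\Omega^\delta(n)] .
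\]
Splitting the integral into steps of length $\delta$, we have
\[
\Omega_\kappa(n\delta)=\frac1\delta\int_0^\delta e^{i\kappa s}\,\big(\Omega^\delta(n)-\E\varphi\big)\circ\Phi^s\,ds .
\]
Minkowski's inequality and the invariance of $\mu$ give $\sigma_{\rm mod}\le\sigma_{\rm samp}$. The claims now follow from Theorem~\ref{thm:fluct}.
\end{proof}

\begin{remark}
In the notation $\sigma_{\rm block}\sim\Delta^{-\alpha}$ of \cite{JG}, chaotic orbits have $\alpha=1/2$ for the modulated average and $\alpha\le1/2$ for the sampled one, however sticky they are. The statistic $M_\kappa$ gives a test with a single limit and a universal threshold. For all large $\tau$, $M_\kappa(\tau)>\tau^{1/4}$ on almost every chaotic orbit, and $M_\kappa(\tau)<\tau^{1/4}$ on the tori above.
\end{remark}

\section{Results}\label{sec:results}

We apply the theory to the two systems considered in \cite{JG}. All statements are analytical.

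\subsection{The H\'enon--Heiles system}

For $V=\frac12(x^2+y^2)+x^2y-\frac13y^3$ and $0<E<1/6$, the bounded component $\Sigma$ of the energy level is a regular three-sphere \cite{HH}. Here a direct computation shows that there are no exceptional energies.

\begin{proposition}
The surface $\Sigma$ is observable for every $E\in(0,1/6)$. Hence Theorems~\ref{thm:entropy} and~\ref{thm:fluct} and Proposition~\ref{prop:class} hold at each of these energies.
\end{proposition}

\begin{proof}
With $w=x+iy$ we have $\varphi^2=2E+Q$, where
\[
Q=|\nabla V|^2-2V=|w|^4+\tfrac43\operatorname{Im}w^3 .
\]
It suffices to show that $Q$ and its time derivatives $\dot Q,\ddot Q$ have independent differentials almost everywhere on $\Sigma$. By analyticity, one point is enough.

Let $\vartheta$ be the argument of the momentum, and write $w=\epsilon ue^{i\vartheta}$ and $\psi=3\vartheta$. As $\epsilon\to0$, the functions $\epsilon^{-1}\ddot Q$, $\epsilon^{-2}\dot Q$ and $\epsilon^{-3}Q$ converge locally in $C^1$ to nonzero multiples of $\operatorname{Im}(u^je^{i\psi})$, for $j=1,2,3$. At $u=i$, $\psi=\pi/2$, the Jacobian determinant of the latter functions with respect to $(\operatorname{Re}u,\operatorname{Im}u,\psi)$ is
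\[
\det\begin{pmatrix}1&0&-1\\0&-2&0\\-3&0&1\end{pmatrix}=4\neq0 .\qedhere
\]
\end{proof}

\subsection{The Fermi--Pasta--Ulam system}

Consider the chain \cite{FPU} with $N$ particles, fixed ends and bond energy $\frac k2z^2+\frac\alpha3z^3+\frac\beta4z^4$, where $\beta>0$. Its potential is a polynomial that tends to $+\infty$ at infinity, so all energy levels are compact. By Theorem~\ref{thm:obs}, for every $N$, $k$, $\alpha$ and $\beta$, all our conclusions hold at all but finitely many energies. This includes the parameters $N=8$, $k=2$, $\alpha=3$, $\beta=4$ used in \cite{JG}. A single positive exponent gives the square-root law, and the entropy rate of one scalar record recovers the sum of all the positive exponents.

\section{Conclusions}\label{sec:concl}

For polynomial potentials, the ability of the arclength to reveal chaos follows from the equations of motion. Apart from finitely many energies, the speed sees every stable and unstable direction of almost every orbit. Its entropy rate measures the total instability, and its modulated or sampled fluctuations separate chaotic orbits from tori without any assumption on correlations.

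Several limitations remain. The fluctuation results hold for almost every frequency or step, and we do not obtain the law $\tau^{-1/2}$ for the exact unmodulated integral $\Omega_0$. The results are asymptotic, with no bound on the required integration time and no uniform lower bound on $\sigma(\kappa)$. Orbits with zero exponents that do not lie on smooth tori are classified by the entropy rate, but not by the growth exponent. For the Fermi--Pasta--Ulam chain we have not identified the exceptional energies, if there are any. Finally, our statements concern almost every chaotic orbit. We do not prove that such orbits fill a set of positive measure in a given system, which is also assumed in \cite{JG}.

\appendix

\section{Stable partitions}\label{app:erg}

For an ergodic component $\mu$, the map $\Phi^\delta$ is ergodic for all but countably many $\delta$, because the flow has countably many eigenfrequencies. Ruelle's inequality \cite{Ruelle} states that $h_\mu(\Phi^\delta)\le\delta\Lambda$. Pesin's formula \cite{Pesin} gives equality after integration over the components of $m$, and hence for almost every $\mu$. The same holds for $\Phi^{-\delta}$, since the negative exponents sum to $-\Lambda$.

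Let $\mu$ be such a component with $\Lambda>0$, and let $T=\Phi^\delta$ be ergodic. The results of Ledrappier and Strelcyn \cite{LS} and of Ledrappier and Young \cite[Theorem~A, Lemma~3.1.1 and Corollary~5.3]{LY}, applied to $T^{-1}$, give $\lambda>0$ and a measurable partition $\eta$ with the following properties.
\begin{enumerate}
\item[(P1)] For almost every $x$, the atom $\eta(x)$ is a neighborhood of $x$ in its stable manifold, which is tangent to $E^s(x)$. Moreover $\operatorname{diam}\Phi^t\eta(x)\le C(x)e^{-\lambda t}$ for $t\ge0$.
\item[(P2)] The partition $T\eta$ refines $\eta$, and $\bigvee_{n\ge0}T^n\eta$ is the partition into points.
\item[(P3)] The conditional measures on the atoms are absolutely continuous with respect to the volume of the stable manifolds.
\item[(P4)] $\sH(T\eta\mid\eta)=h_\mu(T)=\delta\Lambda$.
\end{enumerate}

\section{The Poisson algebra of the speed}\label{app:alg}

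Here we prove Proposition~\ref{prop:alg}. An analytic function on an open subset of $U_\cP$ is called \emph{dependent} if its differential vanishes on $D_\cP$. Equivalently, it is locally a function of finitely many elements of $\cP$. Analytic functions of dependent functions are dependent. So are their Poisson brackets, because $\cP$ is closed under brackets. A polynomial that is dependent on one nonempty open set is dependent on all of $U_\cP$, since dependence is expressed by polynomial identities.

Let $\cA$ be the algebra of dependent polynomials in $q$ alone. It contains
\[
Q=\varphi^2-2H=|\nabla V|^2-2V .
\]
If $F,G\in\cA$, then $\nabla F\cdot\nabla G=\{F,\{G,H\}\}\in\cA$. Choose $F_1,\dots,F_d\in\cA$ with generically independent gradients and with $d$ maximal. Put
\[
g_{ij}=\nabla F_i\cdot\nabla F_j\in\cA,\qquad\mathcal R=\{q:\det g\ne0\},
\]
with $\det g=1$ if $d=0$. The \emph{leaves} are the connected components of the fibers of $(F_1,\dots,F_d)$ in $\mathcal R$. By maximality of $d$, every element of $\cA[1/\det g]$ is constant on each leaf. In particular $\det g$ is constant on each leaf, so the leaves are closed in $\R^N$.

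\medskip\noindent\emph{Step 1: $\nabla F_i\cdot\nabla V\in\cA$ for all $i$.}
Locally on $\mathcal R$, the $g_{ij}$ are analytic functions of $(F_1,\dots,F_d)$. They form the inverse of a Riemannian metric on an open subset of $\R^d$. The distances from $d$ suitable nearby points give local analytic coordinates there. Pulling them back, we obtain dependent functions $b_1,\dots,b_d$ of $q$ with $|\nabla b_j|=1$, of which the $F_i$ are functions. By the chain rule, it suffices to show that $\nabla b\cdot\nabla V$ is dependent for each $b=b_j$.

Let $B=\operatorname{Hess}b$, and shrink the domain so that the rank of each of these Hessians is constant. Since $B\nabla b=0$, the flow of the dependent Hamiltonian $\{b,H\}=\nabla b\cdot p$ is
\[
(q,p)\mapsto(q+t\nabla b,\;R_tp),\qquad R_t=(\mathbb I+tB)^{-1}.
\]
Composing $H$ with this flow gives
\[
H_t=\tfrac12|R_tp|^2+V(q+t\nabla b).
\]
The Taylor coefficients of $H_t$ in $t$ are iterated brackets of dependent functions. Hence $dH_t\,v=0$ for $v=(v_q,v_p)\in D_\cP$ and small $t$. This is an identity between rational functions of $t$.

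Let $B_v$ be the derivative of $B$ along $v$. The kinetic term contributes
\[
R_t^2p\cdot v_p-t\,R_t^2p\cdot B_vR_tp .
\]
As $t\to\infty$ we have $R_t=\Pi_0+O(1/t)$, where $\Pi_0$ is the orthogonal projection onto $\ker B$. Also $\Pi_0B_v\Pi_0=0$, because the rank is constant. So the kinetic contribution stays bounded. The potential term contributes a polynomial in $t$, which must then be constant. Its linear coefficient is $d(\nabla b\cdot\nabla V)v$, and therefore this vanishes.

\medskip\noindent\emph{Step 2: the splitting of $V$.}
On $\mathcal R$, let $\xi$ be the component of $\nabla V$ tangent to the leaves, and put $W=\frac12|\xi|^2$. With $(g^{ij})$ the inverse of $(g_{ij})$, Step 1 gives
\begin{equation}\label{eq:W}
W-V=\tfrac12\Big(Q-\sum_{i,j}g^{ij}(\nabla F_i\cdot\nabla V)(\nabla F_j\cdot\nabla V)\Big)\in\cA[1/\det g].
\end{equation}
Thus $\xi$ is also the tangential component of $\nabla W$. Each $\nabla F_i\cdot\nabla W$ belongs to $\cA[1/\det g]$, so it is constant on leaves.

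Along a solution of $\dot q=-\xi$ we have $\dot W=-2W$, and the speed $\sqrt{2W}$ decays exponentially. The leaf is closed, so the solution exists for all positive times and converges to a zero of $W$ in the same leaf. At this point $\nabla W=0$, because $W\ge0$ on the open set $\mathcal R$. Hence $\nabla F_i\cdot\nabla W=0$ on every leaf. We conclude that
\begin{equation}\label{eq:eik}
\nabla W=\xi,\qquad|\nabla W|^2=2W\qquad\text{on }\mathcal R .
\end{equation}

Let $A=\operatorname{Hess}W$. Differentiating \eqref{eq:eik} gives $A\xi=\xi$. So the integral curves of $\xi$ are straight, and for small $s$
\[
\xi\big(q+s\xi(q)\big)=(1+s)\,\xi(q).
\]
The polynomial $\det g$ is constant on this segment, and therefore on the whole line. The line lies in $\mathcal R$, and by analyticity the identity holds for every real $s$. Differentiating it in $q$, we get
\[
A(q+s\xi)\,\big(\mathbb I+sA(q)\big)=(1+s)A(q).
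\]
If $a\ne0$ is an eigenvalue of $A(q)$, then applying this to an eigenvector with $s=-1/a$ gives $a=1$. Thus $A^2=A$.

Differentiating $A^2=A$ shows that $D^3W(u_1,u_2,\cdot)=0$ whenever $u_1$ and $u_2$ lie in the same eigenspace of $A$. Among any three eigenvectors, two lie in the same eigenspace. By symmetry, $D^3W=0$. On a ball in $\mathcal R$, the function $W$ is therefore quadratic, and its Hessian is an orthogonal projection $\Pi$. By \eqref{eq:eik}, $W=\frac12|\Pi q-c|^2$ there, for some $c$ in the range of $\Pi$.

Put $q''=\Pi q$, $q'=q-q''$ and $V_1=V-\frac12|q''-c|^2$. By \eqref{eq:W}, the polynomial $V_1$ is dependent on an open set, so $V_1\in\cA$. Its gradient is normal to the leaves, while $q''-c=\xi$ is tangent to them on the ball. Hence $(q''-c)\cdot\nabla V_1=0$ identically. By Euler's identity for the homogeneous parts of $V_1$ in $q''-c$, the polynomial $V_1$ depends only on $q'$.

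\medskip\noindent\emph{Step 3: the first integrals.}
The oscillator energy $\frac12|p''|^2+\frac12|q''-c|^2$ is a polynomial first integral, so it belongs to $\cP$. Subtracting it and $V_1$ from $H$ shows that $K_1=\frac12|p'|^2$ is dependent. Hence so is every element of the Lie algebra $\mathfrak g$ generated by $K_1$ and $V_1$ under the Poisson bracket.

The flows of $K_1$ and $V_1$ are
\[
(q',p')\mapsto(q'+tp',\,p'),\qquad(q',p')\mapsto(q',\,p'-t\nabla V_1(q')).
\]
For complex $t$, these are algebraic one-parameter groups of automorphisms of the complexified $(q',p')$-space. Let $\Gamma$ be the group that they generate. We use two results on groups generated by connected algebraic groups of automorphisms \cite[Proposition~1.8 and Theorem~1.13]{AFKKZ}.
\begin{enumerate}
\item[(i)] The tangent space to a $\Gamma$-orbit is spanned by the tangent spaces to the orbits of the $\Gamma$-conjugates of the generating subgroups.
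\item[(ii)] Finitely many rational $\Gamma$-invariant functions $I_1,\dots,I_l$ separate the orbits in general position.
\end{enumerate}
The conjugates in (i) are generated by the Hamiltonians $K_1\circ\gamma$ and $V_1\circ\gamma$, with $\gamma\in\Gamma$. These are polynomials in the flow times that make up $\gamma$, with coefficients in $\mathfrak g$. So the tangent space to the orbit of $x$ is contained in the complex span of the vectors $X_F(x)$, $F\in\mathfrak g$.

By (ii), outside a proper algebraic set this tangent space is $\bigcap_j\ker dI_j(x)$. Since the two flows are real, we may replace the $I_j$ by their real and imaginary parts. They commute with $K_1$ and $V_1$, so they are first integrals of $K_1+V_1$. At real points outside a proper algebraic set we obtain
\[
\bigcap_j\ker dI_j(x)\subset\operatorname{span}\{X_F(x):F\in\mathfrak g\}.
\]
Finally, let $v\in D_\cP(x)$ have $(q',p')$-component $v'$. Then $dF(x)v'=0$ for all $F\in\mathfrak g$. So $v'$ is symplectically orthogonal to the right-hand side, and hence to the left-hand side. The symplectic orthogonal of the left-hand side is spanned by the $X_{I_j}(x)$. This proves Proposition~\ref{prop:alg}. \qed

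\end{document}
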